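\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\FJ}{\mathrm{FJ}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\wt}{\widetilde}

\title[Cusp forms on the exceptional domain of type $E_6$]
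{Lifting Picard modular forms to the exceptional domain of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be the simply connected group of type $E_{6(-14)}$ and $\Q$-rank two attached to an imaginary quadratic field, and let $\D\subset\C^{16}$ be its symmetric domain. For every $k\ge 9$ we lift cusp forms on $U(2,1)$, of arbitrary level and with a specified discrete series at infinity, to non-zero holomorphic Hecke eigen cusp forms of weight $k$ on $\D$. The lift is given by its Fourier-Jacobi expansion. This extends Ikeda's construction to the exceptional domain which is not of tube type.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be an imaginary quadratic field and let $G$ be the simply connected $\Q$-group of type $E_6$ attached to $K$ in Section \ref{group}. Its symmetric space is the exceptional bounded domain $\D$ of dimension $16$. We construct holomorphic cusp forms on $\D$ from cusp forms on the unitary group $U(2,1)$.

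Ikeda \cite{Ik1} lifted elliptic cusp forms to Siegel cusp forms. He wrote down a series which is visibly invariant under one maximal parabolic subgroup, and proved invariance under a second one by examining its Fourier-Jacobi coefficients. The method was carried over to Hermitian and quaternionic groups (\cite{Ik2}, \cite{Y}) and recast in terms of local representations (\cite{IY}). Kim and Yamauchi applied it to the exceptional domain of dimension $27$ (\cite{KY1}, \cite{KY2}). All these domains are tube domains. On classical domains of non-tube type one can use theta lifts, as Kudla did for the ball \cite{Ku1}. For $\D$ we know of no earlier construction of this kind. The local transfer from $SL_3$ to $E_6$ has been studied by Gan and Gomez \cite{GG} and by Baki\'c, Gan and Savin \cite{BGS}, through a dual pair in $E_8$.

The difficulty is that the Fourier coefficients of a modular form on $\D$ are theta functions and not numbers. Neither of the two invariance properties can be read off from a formula for the coefficients. We obtain the first from the classical theta lift from $U(2,1)$ to $U(5,1)$, and the second from the minimal representations of the $p$-adic groups $E_8(\Q_p)$. We use no representation of the real group $E_8$ and no automorphic form on $E_8$.

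Here is the precise result. Let $V$ be a Hermitian space over $K$ of signature $(2,1)$, let $H=SU(V)$, and let $k\ge 9$ be an integer. Let $\pi=\pi_\infty\otimes\pi_\fin$ be a cuspidal automorphic representation of $U(V)(\A)$. We assume that $\pi_\infty$ is the discrete series representation with Harish-Chandra parameter $(\lambda_1,\lambda_2;\lambda_3)$, where
\begin{equation}\label{weight}
\lambda_1-\lambda_3=4,\qquad \lambda_3-\lambda_2=k-8 .
\end{equation}
The embedding $K\subset\C$ is fixed in Section \ref{jacobi}. Replacing $\pi$ by its complex conjugate exchanges the two differences. Such $\pi$ exist for every $k\ge9$ by \cite{Sav}. When the base change $\pi_K$ to $GL_3$ is cuspidal, $\pi_\fin$ is also the finite part of a holomorphic vector valued Picard cusp form with the same infinitesimal character, and conversely \cite{Ro}.

The group $G\times H$ maps to a group $\wt G$ of type $E_8$. Let $\Pi$ be the minimal representation of $\wt G(\A_\fin)$. Let $Q\subset G$ be the Heisenberg parabolic subgroup and $J\subset Q$ the Jacobi group. To $\bv\in\Pi$ and $f\in\pi_\fin$ we attach, by the theta integral \eqref{Phi}, a holomorphic Jacobi form $\Phi(g;\bv,f)$ on $G(\R)$. Consider the series
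\begin{equation}\label{series}
F(g)=F(g;\bv,f)=\sum_{\gamma\in J(\Q)\backslash Q(\Q)}\Phi(\gamma g_\infty;\gamma g_\fin\bv,f),\qquad g\in G(\A).
\end{equation}
The cosets are indexed by the positive rational numbers, and \eqref{series} is a Fourier-Jacobi expansion.

\begin{theorem}\label{main1}
The series $F(g;\bv,f)$ converges to a holomorphic cusp form of weight $k$ on $G(\Q)\backslash G(\A)$, which is non-zero for suitable $\bv$ and $f$. Let $\tau$ be any irreducible summand of the cuspidal representation generated by these forms. If $K$ and $\pi$ are unramified at $p$, then $\tau_p$ is a quotient of the degenerate principal series $\Ind_{P(\Q_p)}^{G(\Q_p)}(\mu_p\circ\iota)$.
\end{theorem}

Here $P$ is the parabolic subgroup with Levi factor of type $D_4$, $\iota$ is a homomorphism from $P$ onto the diagonal torus of $H$, and $\mu_p$ is an inducing character of $\bar\pi_p$. There is no hypothesis on $\pi$ at the finite places. The weights $9$, $10$ and $11$, for which $\tau_\infty$ is not in the discrete series, are included. We do not determine the level of the lift.

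\begin{theorem}\label{main2}
Suppose that $\pi$ has trivial central character. Then the forms $F$ extend to cusp forms on the adjoint group $G_\ad(\A)$. For every irreducible summand $\tau$ of the representation they generate, and every large enough finite set of places $\mathcal S$,
$$L^{\mathcal S}(s,\tau,St)=L^{\mathcal S}(s,\pi_K,{\rm Sym}^2)\prod_{i=-3}^{3}L^{\mathcal S}(s+i,\pi_K).$$
Both sides are Euler products of degree $27$ over $K$.
\end{theorem}

Section \ref{group} describes the groups, and Section \ref{modular} the modular forms on $\D$. Section \ref{weil} collects what we need on the Weil representation and the minimal representation. The Jacobi forms $\Phi$ are defined in Section \ref{jacobi}. Section \ref{fourier} contains the main step: the Fourier coefficients of $\Phi$ are invariant under a group $\Spin(7)$ which does not lie in the Jacobi group. Section \ref{construction} deduces that $F$ is a cusp form. Sections \ref{hecke} and \ref{Lfunction} compute its local components and its $L$-function.

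We write $[L]=L(\Q)\backslash L(\A)$ for a $\Q$-group $L$. We let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(b)=e^{2\pi ib}$. Parabolic induction is normalized.

\section{Exceptional group of type $E_{6(-14)}$}\label{group}
Let $V_0$ and $V$ be $K^3$ with the Hermitian forms $\langle1,1,1\rangle$ and $\langle1,1,-1\rangle$. We regard them also as quadratic spaces of dimension $6$ over $\Q$. The quadratic form is denoted by $q$, and $(x,y)=q(x+y)-q(x)-q(y)$. Take two hyperbolic pairs $e_i,e_i'$ and put
$$V'=V_0\oplus V,\qquad Y=\Q e_2\oplus V_0\oplus\Q e_2',\qquad \mathbb V=\Q e_1\oplus Y\oplus V\oplus\Q e_1'.$$
We identify $\wedge^2\mathbb V$ with $\mathfrak{so}(\mathbb V)$ by $(x\wedge y)w=(y,w)x-(x,w)y$.

The space $\mathbb V$ has dimension $16$ and is Witt equivalent to four copies of the norm form of $K$. Its discriminant and Clifford invariant are therefore trivial, and a half-spin representation $S$ is defined over $\Q$. A non-zero equivariant map $\wedge^2S\to\mathfrak{so}(\mathbb V)$ makes
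$$\wt\g=\mathfrak{so}(\mathbb V)\oplus S$$
into a Lie algebra of type $E_8$. Let $\wt G={\rm Aut}(\wt\g)$. It splits over every $\Q_p$.

The group $H=SU(V)\subset\Spin(V)$ is a subgroup of $\wt G$ belonging to a root subsystem $A_2$. We define $G$ to be the derived group of the centralizer of a maximal torus of $H$. It is simply connected of type $E_6$, it commutes with $H$, and $G\cap H$ is the center of both groups. An element of the Weyl group of $E_8$ normalizing $A_2$ is outer on $A_2$ exactly when it is outer on $E_6$. So $G$ is an outer form which becomes inner over $K$. Its Lie algebra is
$$\g=\wt\g^H=\mathfrak{so}(\Q e_1\oplus Y\oplus\Q e_1')\oplus\mathfrak u(1)\oplus S^H .$$

Let $A\subset G$ be the split torus of rank two which scales $e_1,e_2$ and acts trivially on $V'$. Let $\gamma_1,\gamma_2$ be the weights of
$$z_1=e_1\wedge e_2,\qquad z_2=-e_1\wedge e_2'.$$
The positive weights of $A$ and their weight spaces are as follows.
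$$\begin{array}{c|cccc}
&\gamma_i&\frac12(\gamma_1+\gamma_2)&\frac12(\gamma_1-\gamma_2)&\frac12\gamma_i\\ \hline
\wt\g&\Q z_i&e_1\wedge V'&e_2\wedge V'&S_i\ (\dim 32)\\
\g&\Q z_i&e_1\wedge V_0&e_2\wedge V_0&S_i^H\ (\dim 8)
\end{array}$$
The Killing form has $16$ positive directions on $\mathfrak{so}(8,2)$, none on $\mathfrak u(1)$, and $16$ on $S^H$. Hence $G(\R)=E_{6(-14)}$, and $A$ is a maximal split torus over both $\Q$ and $\R$.

Up to conjugacy $G$ has two maximal parabolic $\Q$-subgroups. The first is the stabilizer $Q$ of the line $\Q z_1$, on which it acts by a character $\nu$. The \emph{Jacobi group} is $J=\ker\nu=MN$. Here $M$ is simply connected of type $A_5$ and $N$ is a Heisenberg group. In the same way we define $\wt Q\supset\wt J=\wt M\wt N$ in $\wt G$, with $\wt M$ simply connected of type $E_7$. We have $H\subset\wt M$ and
\begin{equation}\label{X}
\Lie\,\wt N=\X\oplus\Q z_1,\qquad \X=(e_1\wedge V')\oplus S_1\oplus(e_2\wedge V').
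\end{equation}
The symplectic space $\X$ is the orthogonal sum of $\X_0=\X^H$, of dimension $20$, and a space $\X_1$ of dimension $36$. We have $\Lie\,N=\X_0\oplus\Q z_1$.

The second parabolic subgroup $P$ is defined by the cocharacter $\gamma_1^\vee+\gamma_2^\vee$. The derived group of its Levi factor is $\Spin(Y)$. Let $U$ be its unipotent radical and $Z$ the center of $U$, and define $\wt U\supset\wt Z$ likewise in $\wt G$. With $S_+=S_1\oplus S_2$,
$$\Lie\,\wt U=S_+\oplus e_1\wedge(Y\oplus V),\qquad \Lie\,U=S_+^H\oplus e_1\wedge Y,$$
and the second summands are the centers. Note that $U\subset J$ and $\wt U\subset\wt J$. For $\xi\in Y\oplus V$ we define a character of $\wt Z(\A)$ by $\psi_\xi(\exp e_1\wedge w)=\psi((\xi,w))$. The characters of $[Z]$ are the $\psi_t$ with $t\in Y$.

\begin{lemma}\label{W}
We have $\X_1=V\otimes_KW$ for a skew-Hermitian space $W$ of dimension $6$, and $M=SU(W)$. The space $W$ is the sum of a hyperbolic plane and a definite space $W_0$, and it is split at every finite place.
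\end{lemma}
\begin{proof}
Over $\C$ the module $\X_1$ for $H\times M$ is the sum of $\C^3\otimes\C^6$ and its dual. So $W={\rm Hom}_H(V,\X_1)$ has dimension $6$ over $K$. The symplectic form induces a skew-Hermitian form on $W$, and $M\to SU(W)$ is an isomorphism.

In \eqref{X}, the summands $e_i\wedge V$ give a hyperbolic plane in $W$. Its complement $W_0$ comes from $S_1$, and the half-spin representation identifies $\Spin(V_0)$ with $SU(W_0)$. This group is compact over $\R$, so $W_0$ is definite. A Hermitian space of dimension $3$ over a $p$-adic field is isotropic, so the quadratic space $V_0\otimes\Q_p$ has Witt index at least $2$. Thus $SU(W_0)$ is quasi-split at $p$, and $W_0$ is split there.
\end{proof}

The space $Y$ has signature $(7,1)$. Put
$$C=\{t\in Y\mid q(t)<0,\ (t,e_2)>0\},\qquad Q_Y=Q\cap\Spin(Y).$$
Thus $Q_Y$ is the stabilizer of the line $\Q e_2$. For $t\in C$ let $\Sigma_t\subset\Spin(Y)$ be the spin group of the positive definite $7$-dimensional space $t^\perp\cap Y$.

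\begin{lemma}\label{orbits}
\begin{enumerate}
\item The group $\nu(Q_Y(\Q))$ contains $\Q_{>0}$. Every $t\in Y$ with $(t,e_2)>0$ is $Q_Y(\Q)$-conjugate to $e_2'+q(t)e_2$.
\item For $t\in C$ we have $\Spin(Y)(\Q)=Q_Y(\Q)\Sigma_t(\Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A positive definite rational quadratic space of dimension at least $4$ represents every positive rational number. So the spinor norms of its rotations are exactly the positive rational numbers.

(1) Multiply the rotation $e_2\mapsto me_2$, $e_2'\mapsto m^{-1}e_2'$ by a rotation of $V_0$ of spinor norm $m$. The product lifts to an element of $Q_Y(\Q)$ with $\nu=m$. We may therefore assume $(t,e_2)=1$. We then remove the $V_0$-component of $t$ by an element of $\exp(e_2\wedge V_0)$.

(2) Each isotropic line of $Y$ contains a unique vector $t+w$ with $w\in t^\perp$, and $q(w)=-q(t)$. By Witt's theorem $SO(t^\perp)(\Q)$ is transitive on such $w$. The spinor norm can be corrected in the stabilizer of $w$. So $\Sigma_t(\Q)$ is transitive on the isotropic lines.
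\end{proof}

\section{Modular forms on the exceptional domain}\label{modular}
Exchanging $e_i$ with $e_i'$ and fixing $V_0$ defines a Cartan involution of $\mathfrak{so}(8,2)$. Extend it to a Cartan involution $\theta$ of $\g_\R$, and let $\K$ be the corresponding maximal compact subgroup. The elements $z_i$ and $-\theta z_i$ generate a copy of $SL_2(\R)$, and
$$\Spin(V_0\oplus\R(e_2+e_2'))\subset\K$$
contains an element sending $z_1$ to $z_2$.

Write $\g_\C=\mathfrak p^-\oplus\mathfrak k_\C\oplus\mathfrak p^+$. We choose the signs so that $\mathfrak p^-$ contains the lowering operators $h_j-i(z_j-\theta z_j)$, where $h_j=d\gamma_j^\vee(1)$. Let $\chi$ be the character of $\K$ with $\chi(\exp b(z_j+\theta z_j))=e^{ib}$. Put $\q=\mathfrak k_\C\oplus\mathfrak p^-$, and extend $d\chi$ to $\q$ by zero on $\mathfrak p^-$.

\begin{defin}
A smooth function $F$ on $G(\R)$ is \emph{holomorphic of weight $k$} if its right derivatives satisfy
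\begin{equation}\label{hol}
XF=k\,d\chi(X)F
\end{equation}
for all $X\in\q$. A \emph{modular form of weight $k$} is a function on $G(\Q)\backslash G(\A)$ which is right invariant under an open subgroup of $G(\A_\fin)$ and satisfies \eqref{hol}.
\end{defin}

Up to the usual automorphy factor, these are holomorphic functions on $\D=G(\R)/\K$. The canonical bundle has weight $12$. Moderate growth is automatic by the Koecher principle \cite{BB}. We use the same words for functions on $M$ and $J$, requiring \eqref{hol} for those $X\in\q$ which lie in the complexified Lie algebra of the group. The characters of $\mathfrak m_\C\cap\q$, where $\mathfrak m=\Lie\,M$, are the multiples of $d\chi$. So a weight on $M$ can be read off on the circle $\exp\R(z_2+\theta z_2)$.

Call a complex Lagrangian subspace \emph{positive} if it annihilates a non-zero Schwartz vector of the Heisenberg representation. That vector is unique up to a scalar and is called the Gaussian. The domain $\D$ is a Siegel domain of the third kind with respect to $Q$. It is a Siegel domain of the second kind with respect to $P$, over the light cone containing $z_1+z_2$. We need the following standard facts about these realizations (\cite{KW}, \cite[Chapter III]{Sa}).
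\begin{enumerate}
\item[(D1)] We have $\nu>0$ on $Q(\R)$, and
$$(\Lie\,Q)_\C\cap\q=\C(h_1-2iz_1)\oplus(\mathfrak m_\C\cap\q)\oplus\X^-,$$
where $\X^-\subset\X_0\otimes\C$ is a Lagrangian which is positive for $\psi_\infty$.
\item[(D2)] For $g\in A(\R)^0$, the space $(\Lie\,U)_\C\cap{\rm Ad}(g)\q$ lies in $S_+^H\otimes\C$. For $t\in C$ the commutator form of $\psi_t$ on $S_+^H$ is non-degenerate, and this space is a positive Lagrangian for it.
\item[(D3)] A holomorphic function on $\D$ which vanishes on an orbit of $U(\R)$ is zero.
\end{enumerate}
By (D1) and Lemma \ref{orbits}, $\nu$ identifies $J(\Q)\backslash Q(\Q)$ with $\Q_{>0}$. Put $a(y)=\gamma_1^\vee(y^{1/2})$, so that $Q(\R)=J(\R)a(\R_{>0})$.

\begin{lemma}\label{extend}
Let $\Phi$ be holomorphic of weight $k$ on $J(\R)$, and suppose that $\Phi(\exp(bz_1)j)=\psi_\infty(b)\Phi(j)$. Then $\Phi$ extends uniquely to a function on $G(\R)$ with the same two properties, and
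\begin{equation}\label{ay}
\Phi(ja(y))=y^{k/2}e^{-2\pi(y-1)}\Phi(j).
\end{equation}
\end{lemma}
\begin{proof}
We have $G(\R)=Q(\R)\K$, the group $Q(\R)\cap\K=M(\R)\cap\K$ is connected, and $\q=\mathfrak k_\C+((\Lie\,Q)_\C\cap\q)$. So it suffices to solve \eqref{hol} on $Q(\R)$ for the elements listed in (D1). The equation for $h_1-2iz_1$ is $2y\partial_y\Phi+4\pi y\Phi=k\Phi$, which gives \eqref{ay}. The other equations then hold because $a(y)$ centralizes $\mathfrak m$ and scales $\X^-$.
\end{proof}

\section{Weil representation and minimal representation}\label{weil}
\subsection{Weil representation and theta functions}
Let $\omega=\otimes\omega_v$ be the smooth Heisenberg representation of $\wt N(\A)$ on which $\exp(bz_1)$ acts by $\psi(b)$, and let $\vartheta$ be its theta functional. The representation $\X$ of $\wt M$ has Dynkin index $12$. Since this is even, the metaplectic cover splits over each $\wt M(\Q_v)$, and the splitting is unique. Thus $\omega$ is a representation of $\wt J(\A)$. The group $\wt M(\Q)$ is generated by unipotent elements \cite{Gi}, so $\vartheta$ is invariant under $\wt J(\Q)$.

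As a representation of $J\times H$ we have $\omega=\omega_0\otimes\omega_1$, and $\vartheta=\vartheta_0\otimes\vartheta_1$. Here $\omega_0$ is the Weil representation of $J$ attached to $\X_0$. The factor $\omega_1$ is the restriction to $M\times H$ of the Weil representation of $U(W)\times U(V)$. For the latter we use the splitting of \cite{Ku2}, with the trivial splitting character for the action of $U(V)$.

For $\xi\in Y\oplus V$ let $B_\xi$ be the quotient of $S_+$ by the radical of the commutator form of $\psi_\xi$. Let $\rho_\xi$ be the smooth Heisenberg representation attached to $B_\xi$. We view it as a representation of $\wt U(\A)$ on which $\wt Z(\A)$ acts by $\psi_\xi$ and the radical acts trivially. Up to a scalar it has a unique continuous $\wt U(\Q)$-invariant functional. For $w\in V'$ put
$$n_w=\exp(w\wedge e_2),\qquad \xi(w)=n_we_2'=e_2'+w-q(w)e_2 .$$

\begin{lemma}\label{mixed}
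There are factorizable surjective $\wt U(\A)$-maps $\ev_w:\omega\to\rho_{\xi(w)}$, and continuous $\wt U(\Q)$-invariant functionals $\vartheta^w$ on $\rho_{\xi(w)}$, such that
$$\vartheta=\sum_{w\in V'}\vartheta^w\circ\ev_w .$$
At a finite place, $\ev_w$ is the projection onto the $(\wt Z,\psi_{\xi(w)})$-coinvariants.
\end{lemma}
\begin{proof}
Use the mixed model for \eqref{X}. It consists of Schwartz functions on $V'$ with values in the Heisenberg representation attached to $S_1$. Let $\ev_0$ be evaluation at $0$.

This map is invariant under $\exp(e_1\wedge V')$. It is also invariant under the unipotent radical of the stabilizer of $e_1\wedge V'$ in $Sp(\X)$. That radical contains $\exp(S_2\oplus\Q z_2)$, since the three summands of $\X$ have $\gamma_2^\vee$-weights $1,0,-1$. For $\xi=e_2'$ the radical of the commutator form on $S_+$ is $S_2$. So $\ev_0$ is a $\wt U(\A)$-map onto $\rho_{e_2'}$.

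Now put $\ev_w=\ev_0\circ\omega(n_w)^{-1}$. This is the evaluation at $\pm w$, which gives the formula for $\vartheta$. Its target is $\rho_{\xi(w)}$ because $n_w$ lies in $\Spin(Y\oplus V)$, which normalizes $\wt U$ and preserves $S_+$. Finally $\exp(e_1\wedge V')$ acts by distinct characters at distinct points of $V'$, which gives the last assertion.
\end{proof}

\subsection{The minimal representation}
Let $\Pi_p$ be the space of smooth vectors in the minimal representation of $\wt G(\Q_p)$, constructed by Kazhdan and Savin \cite{KS}. It is unramified.

\begin{prop}\label{minimal}
There is a surjective $\wt J(\Q_p)$-map $\FJ_p:\Pi_p\to\omega_p$ with the following properties.
\begin{enumerate}
\item It is the projection onto the $\psi_p$-coinvariants of $\exp(\Q_pz_1)$.
\item For each $\bv\in\Pi_p$, the $L^2$-norm $\|\FJ_p(g\bv)\|$ is bounded for $g\in\wt Q(\Q_p)$.
\item For almost all $p$, a spherical vector $\bv_p^0$ maps to the standard unit vector of $\omega_p$, and $\|\FJ_p(g\bv_p^0)\|\le|\nu(g)|_p^{-10}$ for $g\in\wt Q(\Q_p)$.
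\end{enumerate}
\end{prop}
\begin{proof}
By its construction, the unitary minimal representation restricts to $\wt Q(\Q_p)$ as the representation induced from the Weil representation of $\wt J(\Q_p)$. In \cite[\S1.1]{KP} it is realized on functions $\bv(y,x)$ on $\Q_p^\times\times\Q_p^{28}$, with $\exp(bz_1)$ acting by $\psi_p(by)$. Smooth vectors have bounded support and are locally constant on $|y|\ge\varepsilon$, and every locally constant function of compact support is smooth \cite[Lemma 1.1.2]{KP}. Put $\FJ_p(\bv)=\bv(1,\cdot)$. This is surjective.

If $\FJ_p(\bv)=0$, then $\bv$ vanishes for $y$ near $1$. It is therefore killed by averaging against $\psi_p^{-1}$ over a large compact subgroup of $\exp(\Q_pz_1)$. This proves (1).

The function $\|\FJ_p(g\bv)\|^2$ depends only on $\nu(g)$. It is integrable on $\Q_p^\times$ and invariant under an open subgroup, so it is bounded. This proves (2).

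For (3) we use the explicit formula for the spherical vector \cite[Theorem 1.1.3]{KP}. It shows that $\bv_p^0$ is supported on integral points, that $\bv_p^0(1,\cdot)$ is the characteristic function of $\Z_p^{28}$, and that $|\bv_p^0(y,x)|\le|y|_p^{-10}$. In this model one element with $\nu=y$ sends $\bv(1,x_0,x_1,\dots)$ to $\bv(y,y^{-1}x_0,x_1,\dots)$, and the bound follows.
\end{proof}

We put $\Pi=\otimes_p'\Pi_p$ and $\FJ=\otimes_p\FJ_p:\Pi\to\omega_\fin$.

\section{Jacobi forms attached to cusp forms on $U(2,1)$}\label{jacobi}
Let $U(5)\times U(1)$ be the maximal compact subgroup of $U(W)(\R)$ containing $M(\R)\cap\K$. We write weights of $U(W)$ without the shift due to the splitting character. We fix the embedding $K\subset\C$ for which the Fock model of $\omega_{1,\infty}$ is the usual one for $U(2,1)\times U(5,1)$. This means that the vacuum vector has weight
\begin{equation}\label{vacuum}
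(2,2;-2)\boxtimes(\tfrac12,\dots,\tfrac12;-\tfrac12).
\end{equation}
The other embedding gives the opposite weight. From now on $\pi$ satisfies \eqref{weight}.

\begin{prop}\label{ball}
There are vectors $f_\infty\in\pi_\infty$ and $\varphi_1\in\omega_{1,\infty}$, the latter fixed by $\Spin(V_0)(\R)$, with the following property. For all $\varphi\in\omega_{1,\fin}$ and $f\in f_\infty\otimes\pi_\fin$, the function
$$\Psi(m)=\int_{[H]}\vartheta_1\bigl(\omega_1(m,h)(\varphi_1\otimes\varphi)\bigr)\overline{f(h)}\,dh$$
is a holomorphic cusp form of weight $k-3$ on $M(\A)$. Moreover $\Psi(1)\ne0$ for some $\varphi$ and $f$.
\end{prop}
\begin{proof}
Twisting $\pi$ by a character does not change the restrictions of its forms to $H(\A)$. So we may assume that $\pi_\infty$ has parameter $(2,6-k;-2)$.

\emph{The real place.} Li \cite{Li} determined the theta lifts of discrete series in the good range; the formula is recalled in \cite[\S4]{Ic}. For our pair the good range consists of the parameters whose entries have absolute value at least $2$. The lift of $\pi_\infty$ is non-zero, and it is the discrete series $D$ with parameter $(2,1,0,-1,-2;6-k)$. This is a highest or lowest weight module. Its lowest $U(5)\times U(1)$-type is the character $(\frac12,\dots,\frac12;\frac72-k)$.

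The circle $\exp\R(z_2+\theta z_2)$ embeds as $(u,1,1,1,1;u^{-1})^{\pm1}$, where $u$ is the value of $\chi$. The group $SL_2(\R)$ of the root $\gamma_2$ acts on $\omega_{1,\infty}$ through the Weil representation of the quadratic space $V$, with $\exp(bz_2)$ acting by $\psi_\infty(bq(x))$. Since $V$ has signature $(4,2)$, the vacuum has weight $+1$ for the circle. By \eqref{vacuum} the sign above is $+$.

The lowest type of $D$ therefore has weight $k-3$. A unitary representation of $SL_2(\R)$ has no highest weight vector of positive weight, so this type is annihilated by $\mathfrak m_\C\cap\mathfrak p^-$.

Choose $\varphi_1$ in the Fock space and $f_\infty\in\pi_\infty$ so that $\varphi_1\otimes\bar f_\infty$ maps to a non-zero vector of this type. After projecting, we may assume that $\varphi_1$ is an eigenvector of $U(5)\times U(1)$, and that the center of $U(V)(\R)$ acts on it by the central character of $\pi_\infty$. In particular $\Spin(V_0)(\R)$ fixes $\varphi_1$.

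\emph{The lift from $U(V)$.} Let $\eta$ be a character of $[U(1)]$ with $\eta_\infty=1$. Only highest or lowest weight modules have a non-zero lift to the compact group $U(W_0)(\R)$, and $\pi_\infty$ is neither. By the tower property, the global lift of $\pi\otimes(\eta\circ\det)$ to $U(W)$ is cuspidal, hence semisimple. By Howe duality \cite{Ho}, the lifting map factors through $D$ at the real place. So the lifts formed with $\varphi_1$ and $f_\infty$ are holomorphic of weight $k-3$.

For $\eta=1$ we show that the lift is non-zero. All local lifts are non-zero, since by Lemma \ref{W} the finite places are in the stable range. The Rallis inner product formula \cite[Theorem 1.2]{GQT} then expresses the inner product of two lifts as a non-zero constant times $L(2,\pi_K)$ times a product of normalized local zeta integrals. Such a local integral is not identically zero when the local lift is non-zero. This is proved in \cite[\S11]{GQT} at the finite places, and in \cite[Proposition 1.2]{Ic} for discrete series at the real place.

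By \cite{Ro}, $\pi_K$ is an isobaric sum of unitary cuspidal representations, possibly twisted by $|\cdot|^{\pm1/2}$. Its partial Euler product thus converges absolutely at $2$, and $L(2,\pi_K)\ne0$. Hence the lift is non-zero. As $D$ is irreducible and $U(W)(\Q)$ is dense in $U(W)(\R)$, some lift formed with $\varphi_1$ and $f_\infty$ is non-zero at the identity.

\emph{Passage to $H$.} Replace $h$ by $hh_0$ in the integral defining $\Psi(m)$, where $h_0\in U(V)(\A)$. The result depends only on $\det h_0\in[U(1)]$. It is invariant under $U(1)(\R)$, by the choice of $\varphi_1$, and under an open subgroup of $U(1)(\A_\fin)$. So it is a function on a finite abelian group, and its Fourier coefficients are the lifts of $f\otimes(\eta\circ\det)$. Both assertions follow.
\end{proof}

We identify $\pi_\fin$ with $f_\infty\otimes\pi_\fin$. Let $\varphi_0\in\omega_{0,\infty}$ be the Gaussian of $\X^-$, and put $\varphi_\infty=\varphi_0\otimes\varphi_1$. For $\bv\in\Pi$, $f\in\pi_\fin$ and $j\in J(\R)$ define
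\begin{equation}\label{Phi}
\Phi(j;\bv,f)=\int_{[H]}\vartheta\bigl(\omega(jh)(\varphi_\infty\otimes\FJ(\bv))\bigr)\overline{f(h)}\,dh .
\end{equation}

\begin{lemma}\label{Phihol}
The function $\Phi(\cdot\,;\bv,f)$ satisfies the hypotheses of Lemma \ref{extend}. It is non-zero for some $\bv$ and $f$.
\end{lemma}
\begin{proof}
Decompose $\FJ(\bv)$ into pure tensors. For $n\in N(\R)$ and $m\in M(\R)$, the value $\Phi(nm)$ becomes a finite sum of products
\begin{equation}\label{product}
\vartheta_0\bigl(\omega_0(nm)(\varphi_0\otimes\varphi')\bigr)\Psi(m).
\end{equation}
The algebra $\mathfrak m_\C\cap\q$ preserves $\X^-$, so it acts on $\varphi_0$ by a character. The group $SL_2(\R)$ of the root $\gamma_2$ acts on $\omega_{0,\infty}$ through the Weil representation of the positive definite $6$-dimensional space $V_0$. A lowest weight vector fixed by $\Spin(V_0)(\R)$ which is a Gaussian has weight $3$ there. So \eqref{product} is holomorphic of weight $3+(k-3)$. As $\FJ$ is surjective, every product \eqref{product} occurs, and some of them are non-zero at $1$.
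\end{proof}

We extend $\Phi$ to $G(\R)$ by Lemma \ref{extend}, and to $G(\A)$ by
$$\Phi(g)=\Phi(g_\infty;g_\fin\bv,f).$$
Formula \eqref{Phi} then holds for all $j\in J(\A)$. By the invariance of $\vartheta$ and the uniqueness in Lemma \ref{extend},
\begin{equation}\label{Jinv}
\Phi(\gamma\exp(bz_1)g)=\psi(b)\Phi(g),\qquad \gamma\in J(\Q),\ b\in\A .
\end{equation}
Also $\Phi$ is unchanged when $(\bv,f)$ is replaced by $(h\bv,\pi(h)f)$ with $h\in H(\A_\fin)$.

\section{Fourier coefficients of the Jacobi forms}\label{fourier}
Let $t=e_2'-ne_2$ with $n\in\Q$, and put
$$\Phi_t(g)=\int_{[Z]}\Phi(zg)\psi_t(z)^{-1}dz .$$
For fixed $g_\fin$ this is holomorphic of weight $k$ in $g_\infty$.

\begin{theorem}\label{key}
\begin{enumerate}
\item If $n\le0$, then $\Phi_t=0$.
\item If $n>0$, then $\Phi_t(\sigma g)=\Phi_t(g)$ for all $\sigma\in\Sigma_t(\Q)$.
\end{enumerate}
\end{theorem}

The Jacobi group meets $\Sigma_t$ only in $\Spin(V_0)$, so (2) does not follow from \eqref{Jinv}. We prepare two lemmas, one for the finite places and one for the real place.

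Let $n>0$, let $x\in V$ satisfy $q(x)=n$, and put $\xi=\xi(x)=t+x$. The group $\Sigma_t$ normalizes $\wt U$ and fixes $\xi$, so it acts on $B_\xi$. The group $\Sigma_t(\R)$ is compact and simply connected. Its action therefore lifts uniquely to the metaplectic group, which gives a representation $T_\infty$ on $\rho_{\xi,\infty}$.

\begin{lemma}\label{finite}
For $\sigma\in\Sigma_t(\Q)$, $\varphi\in\rho_{\xi,\infty}$ and $\bv\in\Pi$,
$$\vartheta^x\bigl(T_\infty(\sigma)\varphi\otimes\ev_x\FJ(\sigma\bv)\bigr)=\vartheta^x\bigl(\varphi\otimes\ev_x\FJ(\bv)\bigr).$$
\end{lemma}
\begin{proof}
By Lemma \ref{mixed} and Proposition \ref{minimal}(1), the map $\ev_x\circ\FJ$ identifies $\rho_{\xi,\fin}$ with the $(\wt Z(\A_\fin),\psi_\xi)$-coinvariants of $\Pi$. The action of $\Sigma_t(\A_\fin)$ on $\Pi$ therefore descends to a representation $T_\fin$ on $\rho_{\xi,\fin}$. The operators $T(\sigma)=T_\infty(\sigma)\otimes T_\fin(\sigma)$ satisfy
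$$T(\sigma)\rho_\xi(u)T(\sigma)^{-1}=\rho_\xi(\sigma u\sigma^{-1}),\qquad u\in\wt U(\A).$$
So $\vartheta^x\circ T(\sigma)$ is again $\wt U(\Q)$-invariant. It equals $c(\sigma)\vartheta^x$ for a character $c$ of $\Sigma_t(\Q)$. By a theorem of Kneser, the group of rational points of a spin group in seven variables has no proper non-central normal subgroup \cite[Chapter 9]{PR}. Hence $c=1$.
\end{proof}

Put
$$j_t=\gamma_2^\vee(n^{-1/4})\in M(\R),\qquad g_t=j_t\,a(n^{1/2}).$$
Then $g_t(e_2'-e_2)$ is proportional to $t$, so $g_t^{-1}\Sigma_t(\R)g_t\subset\K$. Hence $\Sigma_t(\R)$ preserves the Lagrangian
$$\mathfrak u^-=(\Lie\,U)_\C\cap{\rm Ad}(g_t)\q,$$
which is positive for $\psi_t$ by (D2).

\begin{lemma}\label{real}
Suppose that $\varphi\in\rho_{\xi,\infty}$ is annihilated by $\mathfrak u^-$ and fixed by $T_\infty(\Spin(V_0)(\R))$. Then it is fixed by $T_\infty(\Sigma_t(\R))$.
\end{lemma}
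\begin{proof}
On $S_+^H$ the commutator forms of $\psi_\xi$ and $\psi_t$ agree. So $B_\xi\otimes\R$ is the orthogonal sum of $B'=S_+^H\otimes\R$ and a space $B''$. Both have dimension $16$ and are stable under $\Sigma_t(\R)$. Accordingly $\varphi=\varphi'\otimes\varphi''$, where $\varphi'$ is the Gaussian of $\mathfrak u^-$. The group $\Sigma_t(\R)$ preserves the line of $\varphi'$ and has no non-trivial characters, so it fixes $\varphi'$.

The space $S_+$ is a half-spin module for $\Spin(Y\oplus V)$. Its restriction to $\Sigma_t(\R)=\Spin(7)$ is thus a multiple of the real spin representation $\Delta$, which has dimension $8$ and is absolutely irreducible. Therefore $B''=\Delta\otimes\R^2$, with the product of the Euclidean form on $\Delta$ and a symplectic form on $\R^2$.

We may then regard $\varphi''$ as a Schwartz function on $\Delta$, on which $\Spin(7)$ acts by linear substitutions. The subgroup $\Spin(V_0)(\R)=SU(4)$ acts on $\Delta=\C^4$ in the standard way and is transitive on spheres. So $\varphi''$ is radial.
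\end{proof}

\noindent{\it Proof of Theorem \ref{key}.}
Replacing $\bv$ by $g_\fin\bv$, we may assume $g\in G(\R)$.

(1) By Lemma \ref{extend} we may take $g\in J(\R)$ and use \eqref{product}. The integration over $\exp(e_1\wedge V_0)\subset N$ affects only the first factor. In the mixed model for $\X_0$ it selects the point $0\in V_0$, and the resulting function is left invariant under $\exp(\A z_2)$. The remaining integration produces the Fourier-Jacobi coefficient of index $n$ of $\Psi$. For a holomorphic cusp form this vanishes when $n\le0$.

(2) Both sides are holomorphic of weight $k$. By (D3) it suffices to take $g=ug_t$ with $u\in U(\R)$. The character $\chi$ is trivial on $g_t^{-1}\Sigma_t(\R)g_t$. So by \eqref{ay} we must show that
\begin{equation}\label{goal}
\Phi_t(\sigma u\sigma^{-1}j_t;\sigma\bv,f)=\Phi_t(uj_t;\bv,f).
\end{equation}

Choose a Schwartz function $\kappa$ on $U(\R)$ which acts, in the Heisenberg representation with central character $\psi_t$, as the orthogonal projection onto the Gaussian of $\mathfrak u^-$. For every $\bv$, the function $u\mapsto\Phi_t(uj_t;\bv,f)$ is left invariant under a cocompact lattice and has central character $\psi_t$. It is annihilated by $\mathfrak u^-$, being proportional to $\Phi_t(ug_t;\bv,f)$. It is therefore fixed by the right action of $\kappa$.

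The integral \eqref{Phi} is continuous in $\varphi_\infty$. Hence in computing $\Phi_t(uj_t)$ we may replace $\omega(j_t)\varphi_\infty$ by the Schwartz vector $\omega(\kappa)\omega(j_t)\varphi_\infty$.

Now insert the expansion of Lemma \ref{mixed}. The integration over $[Z]$ keeps the terms for which $\xi(w)$ projects to $t\in Y$, that is, $w=x\in V$ with $q(x)=n$. Since $H$ commutes with $G$, we obtain
\begin{equation}\label{coefficient}
\Phi_t(uj_t;\bv,f)=\int_{[H]}\sum_{\substack{x\in V\\ q(x)=n}}\vartheta^x\bigl(\rho_{t+x}(u)\varphi_{x,h}\otimes\ev_x\FJ(h_\fin\bv)\bigr)\overline{f(h)}\,dh,
\end{equation}
where
$$\varphi_{x,h}=\rho_{t+x}(\kappa)\,\ev_x\bigl(\omega(j_th_\infty)\varphi_\infty\bigr).$$

The group $\Spin(V_0)(\R)$ fixes $\varphi_\infty$ and commutes with $j_t$, $h_\infty$ and $n_x$. In the mixed model $\ev_x$ intertwines its action with a metaplectic lift of its action on $B_{t+x}$, and this lift is $T_\infty$ by uniqueness. The projection $\rho_{t+x}(\kappa)$ commutes with $T_\infty(\Sigma_t(\R))$. Thus $\varphi_{x,h}$ satisfies the hypotheses of Lemma \ref{real}, and
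$$\rho_{t+x}(\sigma u\sigma^{-1})\varphi_{x,h}=T_\infty(\sigma)\rho_{t+x}(u)\varphi_{x,h}.$$
By Lemma \ref{finite}, applied to $h_\fin\bv$, each term of \eqref{coefficient} is unchanged when $(u,\bv)$ is replaced by $(\sigma u\sigma^{-1},\sigma\bv)$. This proves \eqref{goal}. \qed

\section{Construction of cusp forms}\label{construction}
In the notation of Section \ref{jacobi}, the series \eqref{series} is
$$F(g)=\sum_{\gamma\in J(\Q)\backslash Q(\Q)}\Phi(\gamma g).$$
Its terms are well defined by \eqref{Jinv}.

\begin{theorem}\label{cusp}
The function $F$ is a cusp form of weight $k$. It is non-zero for suitable $\bv$ and $f$.
\end{theorem}

We begin with the convergence.

\begin{lemma}\label{conv}
The series converges absolutely and locally uniformly on $G(\A)$.
\end{lemma}
\begin{proof}
We may assume that $\bv$ is a pure tensor and that $g$ lies in a compact subset of $Q(\R)$. Below, $c$ denotes constants independent of the summation index.

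Choose $N_0\ge1$ such that $\exp(N_0\widehat\Z z_1)$ fixes $\bv$. Then $\FJ(\gamma\bv)=0$ unless $\nu(\gamma)=l/N_0$ for an integer $l\ge1$. One of $lN_0$ and $2lN_0$ is a sum of three squares. So in the proof of Lemma \ref{orbits}(1) we may use the product of the reflections in two integral vectors of $V_0$, of norms $lN_0$ and $1$, or $2lN_0$ and $2$. For the resulting representative $\gamma$, the entries of $\gamma^{\pm1}$ on $\wt\g$ and their common denominator are $O(l^c)$.

Consider $\FJ(\gamma\bv)$ in a rational Schr\"odinger model, as a function on $\A_\fin^{28}$. It is fixed by a congruence subgroup of $\wt N(\A_\fin)$ of level $O(l^c)$. So for some integer $d=O(l^c)$ it is supported on $d^{-1}\widehat\Z^{28}$ and invariant under $d\widehat\Z^{28}$. By Proposition \ref{minimal}(2),(3) its $L^2$-norm is $O(l^{10})$. Its supremum is therefore $O(l^c)$.

Let $h$ range over a Siegel set of $H(\A)$. Then $h_\fin\bv$ takes finitely many values, and the same estimates apply to each. The theta function in \eqref{Phi}, formed with $\gamma\bv$, is thus $O(l^c\|j\|^c\|h\|^c)$. Since $f$ is rapidly decreasing,
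$$\Phi(j;\gamma\bv,f)=O(l^c\|j\|^c).$$
Write $\gamma g=ja(y)$, so that $y=l\nu(g)/N_0$ and $\|j\|=O(l^c)$. By \eqref{ay} the term of index $l$ is $O(l^ce^{-2\pi l\nu(g)/N_0})$.
\end{proof}

\noindent{\it Proof of Theorem \ref{cusp}.}
By Lemma \ref{conv}, $F$ is holomorphic of weight $k$ and left invariant under $Q(\Q)$. It is right invariant under the stabilizer of $\bv$ in $G(\A_\fin)$. Since $Z\subset Q$, we have a Fourier expansion $F=\sum_{t\in Y}F_t$ along $Z$, and
\begin{equation}\label{QY}
F_{bt}(bg)=F_t(g),\qquad b\in Q_Y(\Q).
\end{equation}

By \eqref{Jinv}, the term $\Phi(\gamma g)$ transforms under $\exp(\A z_1)$ by the character $\psi(\nu(\gamma)\,\cdot)$. Hence $F_t=0$ if $(t,e_2)\le0$, and $F_t=\Phi_t$ if $t=e_2'-ne_2$. We combine this with \eqref{QY}, Lemma \ref{orbits}(1) and Theorem \ref{key}. It follows that $F_t=0$ unless $t\in C$, and that $F_t$ is left invariant under $\Sigma_t(\Q)$ for every $t\in C$.

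Let $\delta\in\Spin(Y)(\Q)$. It preserves $C$, because $\Spin(Y)(\R)$ is connected. For $t\in C$ write $\delta=b\sigma$ as in Lemma \ref{orbits}(2). Then
$$F_{\delta t}(\delta g)=F_{bt}(b\sigma g)=F_t(\sigma g)=F_t(g).$$
Summing over $t$ gives $F(\delta g)=F(g)$. By the Bruhat decomposition $Q(\Q)$ is a maximal subgroup of $G(\Q)$, and it does not contain $\Spin(Y)(\Q)$. So $F$ is left invariant under $G(\Q)$, and it is a modular form.

The constant terms of $F$ along $\exp(\A z_1)$ and along $Z$ vanish. Hence so do those along $N$ and $U$, and $F$ is a cusp form. Its Fourier-Jacobi coefficient of index $1$ is $\Phi$, which is non-zero for suitable $\bv$ and $f$ by Lemma \ref{Phihol}. \qed

\section{Hecke eigenvalues}\label{hecke}
The assignment $\bv\otimes\bar f\mapsto F$ is a non-zero $G(\A_\fin)$-map from the coinvariants $(\Pi\otimes\bar\pi_\fin)_{H(\A_\fin)}$ to the space of cusp forms of weight $k$. That space is semisimple. Let $\tau=\otimes\tau_v$ be an irreducible summand of the automorphic representation generated by the image. Then $\tau_\infty$ is the irreducible lowest weight module of weight $k$, and $\tau_p$ is a quotient of $(\Pi_p\otimes\bar\pi_p)_{H(\Q_p)}$.

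We compute these coinvariants by the method of Magaard and Savin \cite{MS}. For the split dual pair much more is proved in \cite{BGS}. In the rest of this section, groups and varieties stand for their $\Q_p$-points unless we say otherwise.

Suppose that $K$ and $\pi$ are unramified at $p$. Let $B=TN_B$ be a Borel subgroup of $H$. Over $\overline\Q_p$ we write elements of $T$ as ${\rm diag}(t_1,t_2,t_3)$. The highest root is $\beta=t_1/t_3$, and $\delta_B=|\beta|^2$. The representation $\bar\pi_p$ is a quotient of an unramified principal series, whose restriction to $H$ we write as $\Ind_B^H\mu_p$. The spherical function of $\pi_p$ is bounded, so
\begin{equation}\label{bound}
p^{-2}\le|\mu_p(\alpha^\vee(p))|\le p^2
\end{equation}
for each coroot $\alpha^\vee$ defined over $\Q_p$. By Frobenius reciprocity,
\begin{equation}\label{frob}
(\Pi_p\otimes\Ind_B^H\mu_p)_H=\bigl((\Pi_p)_{N_B}\otimes|\beta|^{-1}\mu_p\bigr)_T .
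\end{equation}

The cocharacter $\beta^\vee$ defines a Heisenberg parabolic subgroup $L'N'$ of $\wt G$, with $G,T\subset L'$ and $N_B\subset N'$. Let $Z'$ be the center of $N'$, and let $\nu'$ be the character by which $L'$ acts on it. Thus $\nu'=\beta$ on $T$ and $\nu'=1$ on $G$. Let $\Omega$ be the cone of minimal nilpotent elements in the $(-1)$-eigenspace $\wt\g_{-1}$ of $\beta^\vee$. By \cite[Theorem 6.1]{MS} (see also \cite[Proposition 5.1]{SW}) there is an exact sequence
\begin{equation}\label{MS}
0\to C_c^\infty(\Omega)\otimes|\nu'|^5\to(\Pi_p)_{Z'}\to(\Pi'\otimes|\nu'|^3)\oplus|\nu'|^5\to0 .
\end{equation}
Here $\Pi'$ is the minimal representation of $E_7$, with trivial action of the center of $L'$. The group $N'$ acts trivially on the quotient. At a point of $\Omega$ it acts by the character which that point defines.

Over $\overline\Q_p$ we have
$$\wt\g_{-1}=(\Lie\,H\cap\wt\g_{-1})\oplus(\mathcal R\otimes t_1^{-1})\oplus(\mathcal R^\vee\otimes t_3),$$
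where $\mathcal R$ and $\mathcal R^\vee$ are the $27$-dimensional representations of $G$. Let $\varpi$ and $\varpi'$ be their highest weights. The $N_B$-coinvariants of $C_c^\infty(\Omega)$ are the functions on the set of points $(0,x,x')$ of $\Omega$. Let $\Omega^\circ$ be the open part of this set where $x\ne0$ and $x'\ne0$.

Only $\Omega^\circ$ contributes to \eqref{frob}. Indeed, after the twist in \eqref{frob}, the element $\beta^\vee(p)$ acts on the two summands of the quotient in \eqref{MS} by $p^{-4}\mu_p(\beta^\vee(p))$ and $p^{-8}\mu_p(\beta^\vee(p))$. Points with $x=0$ or $x'=0$ exist only if $p$ splits in $K$. Each of these two sets is fixed pointwise by a simple coroot $\alpha^\vee$, and $\alpha^\vee(p)$ acts on its functions by $p^{-4}\mu_p(\alpha^\vee(p))$. None of these scalars is $1$, by \eqref{bound}. So these subquotients have no $T$-homology.

We now describe $\Omega^\circ$, first over $\overline\Q_p$. Let $(x,x')\in\Omega^\circ$. Scaling by $T$ shows that $x$ and $x'$ lie in the closure of $\Omega$, so they are extremal weight vectors. By the Bruhat decomposition we can move them simultaneously, by $G$, to root vectors of $\wt\g$. The sum of root vectors for two distinct roots is minimal nilpotent exactly when the roots have inner product $1$. The weights $t_1^{-1}$ and $t_3$ contribute $\frac13$ to this inner product. The two weights of $G$ thus have inner product $\frac23$, which means that the pair is Weyl conjugate to $(\varpi,\varpi')$.

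The common stabilizer of the two highest weight lines is the parabolic subgroup with Levi factor of type $D_4$, namely $P$. Thus $\Omega^\circ$ is a $G$-equivariant $T$-torsor over $G/P$. Its fibers over $\Q_p$-points have $\Q_p$-points, by Hilbert's Theorem 90. So $G\times T$ is transitive on $\Omega^\circ$, with stabilizer $\{(g,\iota(g))\mid g\in P\}$, where
\begin{equation}\label{iota}
\iota={\rm diag}(\varpi,\ \varpi'\varpi^{-1},\ \varpi'^{-1}):P\to T .
\end{equation}
Integration over $T$ identifies \eqref{frob} with the unnormalized induction from $P$ of $(|\beta|^4\mu_p)\circ\iota$. We have $\beta\circ\iota=\varpi\varpi'$ and $\delta_P=|\varpi\varpi'|^8$. This gives the following result, which together with Theorem \ref{cusp} proves Theorem \ref{main1}.

\begin{theorem}\label{local}
If $K$ and $\pi$ are unramified at $p$, then
$$(\Pi_p\otimes\Ind_B^H\mu_p)_H\simeq\Ind_P^G(\mu_p\circ\iota),$$
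and $\tau_p$ is a quotient of this representation.
\end{theorem}

\section{The degree $27$ standard $L$-function}\label{Lfunction}
The dual group of $G$ is adjoint and has no representation of dimension $27$, so we first pass to $G_\ad$. Assume that $\pi$ has trivial central character, and regard its forms as functions on $H_\ad(\A)$. Then $\lambda_1+\lambda_2+\lambda_3=0$, so $3$ divides $k$ by \eqref{weight}. Thus $\chi^k$ is trivial on the center of $G(\R)$.

The subgroup $GH$ of $\wt G$ maps onto $G_\ad$ with kernel $H$, and onto $H_\ad$ with kernel $G$. The map $G(\R)\to G_\ad(\R)$ is surjective, as the center has odd order. The group $H$ is simply connected. By the vanishing of $H^1(\Q_p,H)$, Lang's theorem and the Hasse principle \cite[Chapter 6]{PR}, the map $GH\to G_\ad$ is surjective on $\A_\fin$-points and on $\Q$-points. In particular $G_\ad(\A_\fin)$ acts on $(\Pi\otimes\bar\pi_\fin)_{H(\A_\fin)}$.

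For $g\in G_\ad(\A)$ choose lifts $g'\in G(\R)$ of $g_\infty$ and $r\in(GH)(\A_\fin)$ of $g_\fin$, and put
$$F_\ad(g)=F(g';r\bv,\pi(r)f).$$
This does not depend on the lifts, and it extends $F$.

\begin{lemma}\label{adjoint}
The function $F_\ad$ is left invariant under $G_\ad(\Q)$.
\end{lemma}
\begin{proof}
Let $r\in(GH)(\Q)$, and write $r_\infty=g_0h_0$ with $g_0\in G(\R)$ and $h_0\in H(\R)$. By Theorem \ref{cusp} we may multiply $r$ by elements of $G(\Q)$. So we may assume that $r$ normalizes $Q$, and then, by (D1) and Lemma \ref{orbits}(1), that $r$ fixes $z_1$. Now $r\in\wt J(\Q)$ and $g_0\in J(\R)$.

In the integral \eqref{Phi} for $\Phi(g_0j;r_\fin\bv,\pi(r_\fin)f)$, replace $h$ by $rhr^{-1}h_0$. Then $g_0jhr_\fin$ becomes $rjh$, and $f(hr_\fin)$ becomes $f(h)$. Since $\vartheta$ is invariant under $r$, the integral equals $\Phi(j;\bv,f)$. By Lemma \ref{extend} this identity holds on all of $G(\R)$. As $r$ normalizes $J(\Q)$ and $Q(\Q)$, it passes to the series $F$.
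\end{proof}

Thus $F_\ad$ is a cusp form. Let $\tau$ be an irreducible summand of the representation generated by these forms. At an unramified prime, $\mu_p$ is now a character of $T_\ad(\Q_p)$. The inverse image of $T_\ad$ in $GH$ lies in $L'$, and its $\Q_p$-points map onto $G_\ad(\Q_p)$. The identifications in Section \ref{hecke} are equivariant for this group. The stabilizer in it of the base point of $\Omega^\circ$ is isomorphic to $P_\ad$, and maps to $T_\ad$ by the homomorphism induced by \eqref{iota}. So $\tau_p$ is a quotient of $\Ind_{P_\ad}^{G_\ad}(\mu_p\circ\iota)$.

Let $St$ be the representation of the $L$-group of $G_\ad$ induced from a $27$-dimensional representation of $E_6(\C)$. If $\tau_p$ is unramified, then $L(s,\tau_p,St)$ is a product of factors of degree $27$, one for each prime $\mathfrak p$ of $K$ above $p$. Each is computed over $K_{\mathfrak p}$, where the groups split, from the inducing character composed with the norm.

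Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard coweights of $T_\ad$. The values $\alpha_1,\alpha_2,\alpha_3$ of $\mu_p\circ{\rm Norm}$ on them, at a uniformizer, are the Satake parameters at $\mathfrak p$ of $\pi_K$ or of its dual. The $27$ weights are coweights $\lambda$ of $G_\ad$. They form six orbits under the Weyl group of $D_4$, and \eqref{iota} gives the following table.
$$\begin{array}{c|cccccc}
\text{size of orbit}&1&1&1&8&8&8\\ \hline
\langle\varpi,\lambda\rangle&\frac43&-\frac23&-\frac23&-\frac23&\frac13&\frac13\\[2pt]
\langle\varpi',\lambda\rangle&\frac23&\frac23&-\frac43&-\frac13&-\frac13&\frac23\\[2pt]
\iota\circ\lambda&2\epsilon_1&2\epsilon_2&2\epsilon_3&-\epsilon_1&-\epsilon_2&-\epsilon_3
\end{array}$$
On each orbit of size $8$, the half sum of the positive roots of $D_4$ takes the values $\pm3,\pm2,\pm1,0,0$. The $27$ eigenvalues are therefore
$$\alpha_j^2,\qquad \alpha_j^{-1},\qquad \alpha_j^{-1}(N\mathfrak p)^{i}\qquad(1\le j\le3,\ -3\le i\le3).$$
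Since $\alpha_1\alpha_2\alpha_3=1$, the first six are the eigenvalues of the symmetric square. The dual of $\pi_K$ is its Galois conjugate, so the two have the same partial $L$-functions. We conclude that
$$L^{\mathcal S}(s,\tau,St)=L^{\mathcal S}(s,\pi_K,{\rm Sym}^2)\prod_{i=-3}^{3}L^{\mathcal S}(s+i,\pi_K),$$
and Theorem \ref{main2} is proved.

\begin{remark}
The group $E_6(\C)$ contains $SL_3(\C)\times G_2(\C)$, and its $27$-dimensional representation restricts to ${\rm Sym}^2\C^3\oplus((\C^3)^\vee\otimes\C^7)$. The Satake parameters found above are those of the Arthur parameter made from the parameter of $\pi$ in the first factor and the principal $SL_2(\C)$ in the second. In particular $\tau_p$ is non-tempered for almost all $p$.
\end{remark}

\end{document}
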